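\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}

\title{\bf\Large A Short Proof for the Second Largest Stiffness Eigenvalue
of Normalized Complete Frameworks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L(K_n,p)$ be the stiffness matrix of a complete framework on $n\ge3$
unit vectors in $\mathbb R^d$ with sum zero. Wang and Lu proved that its
second largest eigenvalue is $n/2$ when at least three of the vectors are
distinct, as Lew, Nevo, Peled and Raz had conjectured.

We give a short, self-contained proof. The Cauchy--Schwarz inequality in
$\mathbb R^d$ bounds the projection onto each edge by a matrix that is affine
in each endpoint, and at every vertex these matrices sum to $\frac n2I$.
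The equality case also determines the multiplicity of $n/2$. It is $n-1$ if
the vectors span at least three dimensions, and $n+m-4$ if they span a plane
and take $m$ distinct values.
\end{abstract}

\section{Introduction}

Whether a bar-and-joint framework is infinitesimally rigid is decided by the
rank of its rigidity matrix~\cite{AR}. The eigenvalues of the stiffness matrix
refine this test by measuring how strongly the framework resists deformation.
They were studied in the plane by Zhu~\cite{Zhu} and in all dimensions by
Jord\'an and Tanigawa~\cite{JT}.

We consider only the complete graph $K_n$ on $[n]=\{1,\ldots,n\}$. Given
$p:[n]\to\mathbb R^d$, write $p_i=p(i)$. Put $d_{ij}=(p_i-p_j)/\|p_i-p_j\|$ if
$p_i\ne p_j$, and $d_{ij}=0$ otherwise. The \emph{normalized rigidity matrix}
$R$ has a column $(1_i-1_j)\otimes d_{ij}$ for each pair $i<j$, where
$1_1,\ldots,1_n$ is the standard basis of $\mathbb R^n$. The \emph{stiffness
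matrix} is
\[
L(K_n,p)=RR^T.
\]
We call $p$ \emph{normalized} if $\|p_i\|=1$ for all $i$ and $\sum_i p_i=0$.

Jord\'an and Tanigawa~\cite[Lemma~4.3]{JT} showed that $L(K_n,p)$ has largest
eigenvalue $n$ for every non-constant $p$. For normalized $p$ with at least
three distinct values, Lew, Nevo, Peled and Raz~\cite[Proposition~4.2]{LNPR}
found $n-1$ independent eigenvectors with eigenvalue $n/2$, and they made the
following conjecture.

\begin{conjecture}[{\cite[Conjecture~4.3]{LNPR}}]\label{conj}
If $d\ge3$ and $p:[n]\to\mathbb R^d$ is normalized and takes at least three
values, then $n/2$ is the second largest eigenvalue of $L(K_n,p)$ and has
multiplicity $n-1$.
\end{conjecture}

Wang and Lu~\cite[Theorem~1]{WL} proved the assertion about the value of the
eigenvalue, for all $d\ge2$. Our main purpose is to give a simpler proof of
their theorem. It needs only $n\ge3$ in place of three distinct values.

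\begin{theorem}\label{thm:value}
Let $n\ge3$, and let $p:[n]\to\mathbb R^d$ be normalized. Then the largest
eigenvalue of $L(K_n,p)$ is $n$, this eigenvalue is simple, and the second
largest eigenvalue is $n/2$.
\end{theorem}

The only earlier proof we know is that of~\cite{WL}. It splits a displacement
into radial and tangential parts, recenters the tangential part by inverting
$nI-\sum_i p_ip_i^T$, and checks that an auxiliary quadratic form is unchanged
by this recentering. It then applies the Cauchy--Schwarz inequality to
skew-symmetric tensors along each edge and recombines the parts. We keep the
overall plan of~\cite{WL}, which is to bound the quadratic form of $L(K_n,p)$,
but replace all these steps by one inequality in $\mathbb R^d$
(Lemma~\ref{lem:edge}) and its sum over the edges (Lemma~\ref{lem:sum}).
The closest precedent for that inequality is an identity for two distinct
points on the unit circle, which appears in the proof
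of~\cite[Proposition~4.4]{LNPR}, following Zhu~\cite{Zhu}. The new observation
is that this identity, written without the planar quarter-turn, survives as an
inequality in every dimension. We use none of these earlier results in the
proof.

Wang and Lu disproved the multiplicity assertion of Conjecture~\ref{conj} by
placing regular polygons in $\mathbb R^d$. They asked which configurations have
multiplicity exactly $n-1$~\cite[Section~5]{WL}. The equality case of our
estimate answers this question.

\begin{theorem}\label{thm:mult}
Let $p:[n]\to\mathbb R^d$ be normalized and take exactly $m\ge3$ values, and
let $H=\spn(p_1,\ldots,p_n)$. Then the multiplicity of $n/2$ as an eigenvalue
of $L(K_n,p)$ is
\[
\begin{cases}
n-1,&\text{if }\dim H\ge3,\\
n+m-4,&\text{if }\dim H=2.
\end{cases}
\]
\end{theorem}

Section~2 fixes notation and constructs the eigenvectors we need. Section~3
proves the estimate and Theorem~\ref{thm:value}. Section~4 treats the equality
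case, which is needed only for Theorem~\ref{thm:mult}, and Section~5 records
some consequences.

\section{Preliminaries}

From now on $p$ is normalized, $L=L(K_n,p)$, and
$\mathbf p=(p_1,\ldots,p_n)\in(\mathbb R^d)^n$. Unrestricted indices run over
all of $[n]$; in particular, sums over $i,j$ include the terms with $i=j$.
For $\mathbf x=(x_1,\ldots,x_n)\in(\mathbb R^d)^n$, the definition $L=RR^T$
reads
\begin{equation}\label{eq:L}
(L\mathbf x)_i=\sum_j d_{ij}d_{ij}^T(x_i-x_j),
\qquad
\mathbf x^TL\mathbf x=\sum_{i<j}\langle x_i-x_j,d_{ij}\rangle^2 .
\end{equation}
Since $\|p_i\|=\|p_j\|$, we always have $d_{ij}\perp p_i+p_j$.

The next lemma is a vertex version of the construction
in~\cite[Proposition~4.2]{LNPR}, which is carried out there for $R^TR$.

\begin{lemma}\label{lem:radial}
For $a\in\mathbb R^n$, let $\mathbf z(a)$ have components
$z_i=a_ip_i-\frac1n\sum_j a_jp_j$. Then
\[
L\mathbf z(a)=\frac n2\,\mathbf z(a)+\frac12\Bigl(\sum_j a_j\Bigr)\mathbf p .
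\]
\end{lemma}

\begin{proof}
The matrix $d_{ij}d_{ij}^T$ fixes $p_i-p_j$ and annihilates $p_i+p_j$, so it
sends both $p_i$ and $-p_j$ to $\frac12(p_i-p_j)$. By~\eqref{eq:L} and
$\sum_j p_j=0$,
\[
(L\mathbf z(a))_i=\frac12\sum_j(a_i+a_j)(p_i-p_j)
=\frac n2\,z_i+\frac12\Bigl(\sum_j a_j\Bigr)p_i .\qedhere
\]
\end{proof}

\section{An edge inequality and proof of Theorem~\ref{thm:value}}

For $i,j\in[n]$, define the symmetric $d\times d$ matrix
\[
W_{ij}=W_{ji}=\bigl(1+\langle p_i,p_j\rangle\bigr)I-p_ip_j^T-p_jp_i^T .
\]

\begin{lemma}\label{lem:edge}
For all $i,j\in[n]$ and $w\in\mathbb R^d$, we have
$2\langle w,d_{ij}\rangle^2\le w^TW_{ij}w$.
\end{lemma}

\begin{proof}
Put $c=\langle p_i,p_j\rangle$ and $t=\langle w,d_{ij}\rangle$. Since
$\|p_i\pm p_j\|^2=2(1\pm c)$, the Cauchy--Schwarz inequality and the definition
of $d_{ij}$ give
\begin{align}
\langle w,p_i+p_j\rangle^2
 &=\langle w-td_{ij},\,p_i+p_j\rangle^2\le2(1+c)\bigl(\|w\|^2-t^2\bigr),
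 \label{eq:CS}\\
\langle w,p_i-p_j\rangle^2&=2(1-c)t^2.\notag
\end{align}
Both lines also hold when $p_i=p_j$, in which case $t=0$. Subtracting the
second from the first yields
\[
4\langle w,p_i\rangle\langle w,p_j\rangle\le2(1+c)\|w\|^2-4t^2,
\]
which rearranges to the claim.
\end{proof}

We now sum over the edges. Without its last term, the resulting bound
is~\cite[Lemma~9]{WL}. We write $\|\cdot\|_F$ for the Frobenius norm.

\begin{lemma}\label{lem:sum}
For $\mathbf x\in(\mathbb R^d)^n$, put $s=\sum_i x_i$ and $M=\sum_i x_ip_i^T$.
Then
\[
2\,\mathbf x^TL\mathbf x\le
n\|\mathbf x\|^2+\langle\mathbf x,\mathbf p\rangle^2
-\|s\|^2-\tfrac12\|M-M^T\|_F^2 .
\]
\end{lemma}

\begin{proof}
The matrix $W_{ij}-I$ is linear in $p_j$, and $\sum_j p_j=0$. Hence
$\sum_j W_{ij}=nI$ for every $i$. By~\eqref{eq:L} and Lemma~\ref{lem:edge},
\[
2\,\mathbf x^TL\mathbf x
\le\frac12\sum_{i,j}(x_i-x_j)^TW_{ij}(x_i-x_j)
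=n\|\mathbf x\|^2-\sum_{i,j}x_i^TW_{ij}x_j .
\]
The definition of $W_{ij}$ gives
\[
x_i^TW_{ij}x_j=\langle x_i,x_j\rangle
-\langle x_i,p_i\rangle\langle x_j,p_j\rangle
+\langle x_i,x_j\rangle\langle p_i,p_j\rangle
-\langle x_i,p_j\rangle\langle x_j,p_i\rangle .
\]
Summing these four terms in order, we obtain
\[
\sum_{i,j}x_i^TW_{ij}x_j
=\|s\|^2-\langle\mathbf x,\mathbf p\rangle^2+\tr(MM^T)-\tr(M^2).
\]
Finally, $\tr(MM^T)-\tr(M^2)=\frac12\|M-M^T\|_F^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:value}]
Lemma~\ref{lem:radial} with $a=(1,\ldots,1)$ gives $L\mathbf p=n\mathbf p$.
As $L$ is symmetric, its remaining eigenvalues are those of its restriction to
$\mathbf p^\perp$. By Lemma~\ref{lem:sum}, they are all at most $n/2$.
For $a=(1,-1,0,\ldots,0)$, Lemma~\ref{lem:radial} gives
$L\mathbf z(a)=\frac n2\mathbf z(a)$, and $\mathbf z(a)\ne0$ because
$z_1-z_3=p_1$. So the value $n/2$ is attained.
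\end{proof}

\section{The equality case and proof of Theorem~\ref{thm:mult}}

In this section $p$ takes $m\ge3$ values, so that $\dim H\ge2$. Let $E$ be the
eigenspace of $L$ for $n/2$, and let
\[
U=\bigl\{\mathbf x\in(\mathbb R^d)^n:\
x_i-x_j\in\spn(p_i,p_j)\text{ whenever }p_i\ne-p_j\bigr\}.
\]

\begin{lemma}\label{lem:equality}
With $s$ and $M$ as in Lemma~\ref{lem:sum},
\[
E=\bigl\{\mathbf x\in U:\ \langle\mathbf x,\mathbf p\rangle=0,\ s=0,\
M=M^T\bigr\}.
\]
\end{lemma}

\begin{proof}
We have $E\subseteq\mathbf p^\perp$, and $n/2$ is the largest eigenvalue of $L$
on $\mathbf p^\perp$. So a vector $\mathbf x\perp\mathbf p$ lies in $E$ if and
only if $2\,\mathbf x^TL\mathbf x=n\|\mathbf x\|^2$. By the proof of
Lemma~\ref{lem:sum}, this happens if and only if $s=0$, $M=M^T$,
and~\eqref{eq:CS} is an equality with $w=x_i-x_j$ for all $i,j$.

If $p_i=-p_j$, then both sides of~\eqref{eq:CS} vanish. Otherwise equality
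means that $w-td_{ij}$ is a multiple of $p_i+p_j$. This is equivalent to
$w\in\spn(p_i,p_j)$, since the orthogonal vectors $d_{ij}$ and $p_i+p_j$ span
that space.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
\emph{Case 1: $\dim H\ge3$.}
Let $\mathbf x\in E$, and consider the lines $\ell_i=x_i+\mathbb Rp_i$.
Suppose that $p_i,p_j,p_k$ are linearly independent. Since $\mathbf x\in U$,
any two of $\ell_i,\ell_j,\ell_k$ meet, necessarily in a single point. The
three lines are then concurrent, for otherwise they would form a triangle and
lie in a plane.

Relabel so that $p_1,p_2,p_3$ are independent, and let $q$ be the common point
of $\ell_1,\ell_2,\ell_3$. For every $k$, the nonzero vector $p_k$ forms an
independent triple with two of $p_1,p_2,p_3$, so $\ell_k$ also passes through
$q$. Thus there is $a\in\mathbb R^n$ with $x_k=q+a_kp_k$ for all $k$. The
conditions $s=0$ and $\langle\mathbf x,\mathbf p\rangle=0$ give
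$\mathbf x=\mathbf z(a)$ and $\sum_k a_k=0$. Together with
Lemma~\ref{lem:radial}, this shows that
\[
E=\Bigl\{\mathbf z(a):\ \sum_k a_k=0\Bigr\}.
\]
If $\mathbf z(a)=0$, then the vectors $a_kp_k$ are all equal, and the
independence of $p_1,p_2$ forces $a=0$. Hence $\dim E=n-1$.

\medskip
\emph{Case 2: $\dim H=2$.}
Let $\mathbf x\in E$. The components of $x_i$ and $x_j$ in $H^\perp$ agree
whenever $p_i\ne-p_j$. They also agree when $p_i=-p_j$, as we see by comparing
both with an $x_k$ for which $p_k\ne\pm p_i$. Since $s=0$, all these components
vanish. Thus $E\subseteq U\cap H^n$.

Choose an orthonormal basis $u,v$ of $H$, and let $J=vu^T-uv^T$, which acts on
$H$ as a quarter-turn. Every $\mathbf x\in H^n$ can be written uniquely as
$x_i=a_ip_i+b_iJp_i$. Since $\spn(p_i,p_j)=H$ whenever $p_i\ne\pm p_j$, such an
$\mathbf x$ lies in $U$ if and only if $b_i=b_j$ whenever $p_i=p_j$. Therefore
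$\dim(U\cap H^n)=n+m$.

For $\mathbf x\in H^n$, the matrix $M$ is symmetric if and only if
\[
v^TMu-u^TMv=\sum_i\langle x_i,Jp_i\rangle
\]
vanishes. By Lemma~\ref{lem:equality}, $E$ is therefore the orthogonal
complement in $U\cap H^n$ of the four vectors
\[
\mathbf p,\qquad(u,\ldots,u),\qquad(v,\ldots,v),\qquad(Jp_1,\ldots,Jp_n).
\]
These vectors lie in $U\cap H^n$, and they are nonzero and mutually orthogonal.
Hence $\dim E=n+m-4$.
\end{proof}

\section{Concluding remarks}

The hypothesis $n\ge3$ in Theorem~\ref{thm:value} cannot be dropped, because
for $n=2$ the matrix $L$ has rank one.

By Theorems~\ref{thm:value} and~\ref{thm:mult}, the counterexamples to
Conjecture~\ref{conj} are exactly the planar normalized configurations with at
least four distinct points. In particular, the conjecture holds in full when
the points span $\mathbb R^d$.

Finally, suppose that $p$ is normalized, planar and injective, with $n\ge3$.
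The eigenvalue $n$ and the $2n-4$ copies of $n/2$ already add up to
$\tr L=n(n-1)$. Since $L$ is positive semidefinite, all its other eigenvalues
are zero. This recovers the spectrum found in~\cite[Proposition~4.4]{LNPR}
and, for regular polygons, in~\cite{Zhu} and~\cite[Theorem~2]{WL}.

\end{document}
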